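\documentclass[12pt]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Lifts of purely inseparable extensions in mixed characteristic]{Cyclic and Galois lifts of purely inseparable extensions in mixed characteristic}
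\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11S15, 12F15, 12J20, 14L15}
\keywords{Lifting problem, imperfect residue fields, ferocious ramification, Witt vectors, Swan conductor.}

\begin{abstract}
Let $K$ be a complete discretely valued field of characteristic zero, with residue field $k$ of characteristic $p$ and absolute ramification index $e$. Let $l/k$ be purely inseparable of degree $p^n$ and exponent $m$, not necessarily modular. We prove that $l/k$ lifts to a cyclic extension of degree $p^n$ whenever $e>(p-1)p^{n+m-2}$, and that this condition is necessary if $p\nmid e$ and $n\geq 2$. For $p\nmid e$ this solves the cyclic lifting problem and determines the exact cap on ferocious cyclic extensions, whose existence is due to Miki. For arbitrary Galois groups and arbitrary $e$, we show that the threshold is $(p-1)p^{m-1}$: below it there is no Galois lift of degree $p^n$, and above it there is an elementary abelian one. We obtain the corresponding threshold for every $p$-power ramification index. As a consequence, every finite normal extension of $k$ is the residue extension of a Galois extension of $K$.
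\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field whose residue field $k$ is imperfect of characteristic $p$. A Galois extension of $k$ always lifts to a Galois extension of $K$ of the same degree. A finite purely inseparable extension $l/k$ has many separable lifts, and one may ask whether some lift is Galois, or even cyclic. In characteristic $p$, Srimathy \cite{Sri} constructs cyclic lifts of all modular $l/k$.

In characteristic zero there are obstructions, which depend on the absolute ramification index $e$. Miki \cite{Miki} showed that cyclic extensions have separable residue extensions if $e<p-1$. He also showed that over any fixed $K$ the ferociously ramified cyclic extensions have bounded degree. Further bounds are due to Hyodo \cite{Hyodo} and Kurihara \cite[\S12.2]{Kur}. When $[k:k^p]=p$ and $k$ has an Artin--Schreier extension, Wewers \cite{Wew} classified the ramification data of ferocious cyclic extensions. His existence theorem allows a finite constant extension of $K$, so it does not decide which $l/k$ lift over $K$ itself.

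The goal of this paper is to decide this. Write $\varphi(p^i)=(p-1)p^{i-1}$, and recall that the \emph{exponent} of $l/k$ is the least $m$ with $l^{p^m}\subseteq k$. The following is a special case of Theorems \ref{thm:cyclic} and \ref{thm:galois}.

\begin{thm}\label{thm:intro}
Let $K$ have characteristic zero, and suppose $p\nmid e$. Let $l/k$ be purely inseparable of degree $p^n$ and exponent $m$.
\begin{enumerate}[(i)]
\item For $n\geq2$, there is a cyclic extension of $K$ of degree $p^n$ with residue field $l$ if and only if $e>\varphi(p^{n+m-1})$.
\item For $m\geq2$, there is a Galois extension of $K$ of degree $p^n$ with residue field $l$ if and only if $e>\varphi(p^m)$.
\end{enumerate}
\end{thm}

Thus only the degree and the exponent matter, and modularity plays no role. The constructions work for every $e$, as does the bound $e\geq\varphi(p^m)$ for Galois lifts.

We sketch the ideas. To build a cyclic lift, we solve $FX=\mathbf a+[\lambda^{p-1}]X$ in Witt vectors of \emph{infinite} length. The values of the Artin--Hasse series of $X$ at the $p^n$-torsion points of the formal group $t+t'+\lambda tt'$ cut out a cyclic extension of $K$ (\S\ref{sec:asw}). Its residue field contains only the first layer of $l/k$ in an evident way. The other layers are extracted from the error terms by $m$ applications of the inverse function theorem (\S\ref{sec:cyc}). For the converse, Kato's refined Swan conductor shows that a cyclic lift must come from a torsor under a particular finite flat group scheme. Averaging over this group scheme bounds the exponent (\S\ref{sec:nocyc}). Elementary abelian lifts are built as towers of Artin--Schreier equations, whose compatibility reduces to linear algebra in a graded ring (\S\ref{sec:ab}). The bound for arbitrary Galois groups comes from an inequality of Ax--Sen--Tate type (\S\ref{sec:nogal}).

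Several of the tools have earlier sources. The relation between $F-[\lambda^{p-1}]$ and the above formal group is due to Sekiguchi and Suwa \cite{SS}, and the Hopf orders of \S\ref{sec:nocyc} are Larson orders \cite{Lar}. Artin--Schreier and Witt equations in characteristic zero were studied in \cite{MW,VZ}. Hattori \cite{Hat} identifies the extensions of $K$ and of $k((t))$ whose ramification is bounded by $e$; we work directly in characteristic zero in order to reach the exact threshold. The sharp form of the inequality of Ax \cite{Ax} used in \S\ref{sec:nogal} is due to Le Borgne \cite{LB}.

\section{Notations and Preliminaries}\label{sec:notn}

From now on $K$ is a complete discretely valued field of characteristic zero, with valuation ring $\cO_K$, maximal ideal $\fm_K$, uniformizer $\pi$ and residue field $k$ of characteristic $p$. The valuation $v$ is normalized by $v(\pi)=1$, and its extensions to larger fields are also denoted by $v$. We put $e=v(p)$ and $e'=pe/(p-1)$. A primitive $p^i$-th root of unity $\zeta_{p^i}$ satisfies $v(\zeta_{p^i}-1)=e/\varphi(p^i)$.

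\begin{defn}
A \emph{lift} of a finite purely inseparable extension $l/k$ is a finite extension $L/K$ with residue extension $l/k$. It is \emph{ferocious} if $[L:K]=[l:k]$.
\end{defn}

We write $W(R)$ for the ring of $p$-typical Witt vectors $X=(X_0,X_1,\dots)$, with Frobenius $F$, Teichm\"uller map $[\,\cdot\,]$ and ghost components $w_s$. The differential forms
\[
\omega_s(X)=p^{-s}\,dw_s(X)=\sum_{i\leq s}X_i^{p^{s-i}-1}dX_i
\]
have integer coefficients and satisfy $\omega_s(X+Y)=\omega_s(X)+\omega_s(Y)$. The $\pi$-adic completion of $\cO_K[X_0,X_1,\dots]$ is denoted by $\cO_K\langle X\rangle$.

If $l/k$ is finite and purely inseparable, then $\Omega_{l/k}=\Omega_{l/kl^p}$ has dimension $\log_p[l:kl^p]$. A subset of $l$ generates $l$ over $k$ if and only if its differentials span $\Omega_{l/k}$.

We need the following facts about the Swan conductor of a character $\chi\in H^1(K,\mathbb Q_p/\Z_p)$. See \cite[Propositions 4.1, 6.1 and 6.3]{Kato} and \cite[\S2, in particular Lemma 2.19]{BN}.
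\begin{enumerate}
\item[(S1)] For an integer $u\geq0$, we have $\sw(\chi)\leq u$ if and only if $\{\chi,1+\pi^{u+1}\cO_{K'}\}=0$ in $\Br(K')$ for every henselian discretely valued extension $K'/K$ with uniformizer $\pi$. Moreover, $\sw(\chi)=0$ if and only if $\chi$ is unramified.
\item[(S2)] If $u\geq1$ and $\sw(\chi)\leq u$, there is a refined Swan conductor $\rsw_u(\chi)=(\alpha,\beta)\in\Omega^1_k\oplus k$. It vanishes exactly when $\sw(\chi)<u$, it is compatible with extensions having uniformizer $\pi$, and it satisfies $d\beta=-u\alpha$.
\item[(S3)] If $\sw(\chi)>e'$, then $\sw(p\chi)=\sw(\chi)-e$.
\item[(S4)] If $\zeta_p\in K$, $p\chi=0$ and $\sw(\chi)\leq u<e'$, then $\chi$ is the Kummer character of an element of $1+\fm_K^{e'-u}$.
\end{enumerate}
Over a discretely valued extension of $K$ we measure conductors by $v$, that is, we multiply them by the valuation of a uniformizer. With this convention, base change does not increase $\sw$.

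\section{Main Results}

Let $l/k$ be purely inseparable of degree $p^n>1$ and exponent $m$.

\begin{thm}\label{thm:cyclic}
\begin{enumerate}[(i)]
\item If $e>\varphi(p^{n+m-1})$, then $l/k$ has a ferocious cyclic lift.
\item If $p\nmid e$ and $l/k$ has a ferocious cyclic lift, then $e\geq\varphi(p^{n+m-1})$.
\end{enumerate}
\end{thm}
\begin{proof}
These are Theorems \ref{thm:cycexists} and \ref{thm:cycbound}.
\end{proof}

\begin{thm}\label{thm:galois}
Let $w\geq0$ be an integer.
\begin{enumerate}[(i)]
\item If $p^we>\varphi(p^m)$, then $l/k$ has a Galois lift with group $(\Z/p)^{n+w}$ and ramification index $p^w$. The same holds if $p^we=\varphi(p^m)$ and $k$ is separably closed.
\item If $p^we<\varphi(p^m)$, then $l/k$ has no Galois lift with ramification index $p^w$.
\end{enumerate}
\end{thm}
\begin{proof}
This follows from Theorems \ref{thm:abexists} and \ref{thm:galbound}.
\end{proof}

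Theorem \ref{thm:intro} follows, since $p$ divides $\varphi(p^i)$ for $i\geq2$.

Xiao and Zhukov \cite[Question 11.1.3]{XZ} ask which sequences of wild and ferocious steps occur in the cyclic extensions of a given field. When $p\nmid e$, we obtain the answer for sequences of ferocious steps, and hence the exact value of Miki's cap.

\begin{cor}
Suppose $p\nmid e$ and $[k:k^p]=p^r$ with $1\leq r\leq\infty$. For $n\geq2$, the field $K$ has a ferocious cyclic extension of degree $p^n$ if and only if
\[
e>(p-1)\,p^{\,n+\lceil n/r\rceil-2},
\]
where $\lceil n/\infty\rceil=1$.
\end{cor}
\begin{proof}
Since $[k^{1/p^m}:k]=p^{rm}$, the least exponent of a purely inseparable extension of degree $p^n$ is $\lceil n/r\rceil$. Apply Theorem \ref{thm:cyclic}.
\end{proof}

There is no cap for abelian extensions once wild ramification is allowed, even if $e=1$.

\begin{cor}
A finite extension $k'/k$ is the residue extension of a finite Galois (resp.\ abelian) extension of $K$ if and only if it is normal (resp.\ normal with abelian automorphism group).
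\end{cor}
\begin{proof}
Necessity is classical. If $k'/k$ is normal, then $k'=k_s\otimes_kl$ with $k_s/k$ Galois and $l/k$ purely inseparable. Take the compositum of the unramified lift of $k_s$ and a lift of $l$ given by Theorem \ref{thm:galois}(i) with $w=m$.
\end{proof}

\begin{remark}
The hypothesis $p\nmid e$ cannot be dropped from Theorem \ref{thm:cyclic}(ii). If $\zeta_{p^n}\in K$, Kummer theory lifts $k(a^{1/p^n})$, and here $e$ can be as small as $\varphi(p^n)$. We do not determine the cyclic lifts below our threshold when $p\mid e$. Nor do we decide the case of equality in Theorem \ref{thm:galois} when $k$ is not separably closed.
\end{remark}

\section{Artin--Schreier--Witt equations in characteristic zero}\label{sec:asw}

Fix $\lambda\in K$ with $0<v(\lambda)<e/\varphi(p^n)$, and fix $\mathbf a\in W(\cO_K)$. By Lemma \ref{lem:solve}, there are a complete algebraically closed valued extension $C/K$ and a vector $x\in W(\cO_C)$ with
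\begin{equation}\label{eq:asw}
Fx=\mathbf a+[\lambda^{p-1}]x .
\end{equation}
The components of $x$ need not be algebraic over $K$. We show that small perturbations of the first $n$ components lie in a cyclic extension.

\begin{prop}\label{prop:asw}
There are a cyclic extension $L/K$ in $C$ of degree dividing $p^n$, and series $g_0,\dots,g_{n-1}\in\cO_K\langle X\rangle$, such that $g_s\equiv X_s \pmod\pi$ and $g_s(x)\in\cO_L$ for all $s<n$.
\end{prop}
\begin{proof}
Let $\mathrm{AH}(y)=\exp(\sum_{r\geq0}y^{p^r}/p^r)\in\Z_{(p)}[[y]]$. The relation $1+\lambda t=\mathrm{AH}(\lambda y)$ is an invertible change of variable over $\cO_K$, with $t\equiv y\pmod\pi$. Put
\[
E(X;t)=\prod_{s\geq0}\mathrm{AH}(X_sy^{p^s})=\exp\Big(\sum_{r\geq0}w_r(X)\frac{y^{p^r}}{p^r}\Big)\in 1+t\,\cO_K[X][[t]].
\]
By \eqref{eq:asw}, $w_{r+1}(x)=w_r(\mathbf a)+\lambda^{(p-1)p^r}w_r(x)$. Hence $w_r(x)-\lambda^{p^r-1}x_0\in K$ for all $r$, and $E(x;t)$ is the product of $(1+\lambda t)^{x_0/\lambda}$ and a series with coefficients in $K$. It follows that
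\[
c(t,t')=\frac{E(x;t)\,E(x;t')}{E(x;t+t'+\lambda tt')}
\]
has coefficients in $K\cap\cO_C=\cO_K$.

For $\zeta\in\mu_{p^n}$ let $t_\zeta=(\zeta-1)/\lambda$. By hypothesis $v(t_\zeta)>0$, so $Q(t)=\prod_\zeta(t-t_\zeta)\in\cO_K[t]$ is congruent to $t^{p^n}$ modulo $\pi$. Weierstrass division of $E(X;t)$ by $Q$ gives a remainder $\sum_{i<p^n}R_i(X)t^i$ with $R_i\in\cO_K\langle X\rangle$. Modulo $\pi$, the series $R_i$ is the coefficient of $y^i$ in $\prod_s\mathrm{AH}(X_sy^{p^s})$. In particular
\[
R_{p^s}\equiv X_s+P_s(X_0,\dots,X_{s-1})\pmod\pi\qquad(s<n)
\]
for polynomials $P_s$ over $\Z_{(p)}$. Define recursively $g_s=R_{p^s}-P_s(g_0,\dots,g_{s-1})$, so that $g_s\equiv X_s\pmod\pi$. It remains to show that the coefficients of $R(t)=\sum_iR_i(x)t^i$ generate a cyclic extension of degree dividing $p^n$.

We have $R(t_\zeta)=E(x;t_\zeta)$, and therefore
\begin{equation}\label{eq:cob}
R(t_\zeta)R(t_{\zeta'})/R(t_{\zeta\zeta'})=c(t_\zeta,t_{\zeta'})\in K(\mu_{p^n}).
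\end{equation}
Taking the product over $\zeta'$ gives $R(t_\zeta)^{p^n}\in K(\mu_{p^n})$. By interpolation, $R$ has coefficients in $\overline K$. For $\gamma\in\Gal(\overline K/K)$, the polynomial $\gamma R$ also satisfies \eqref{eq:cob}, because $c$ is defined over $K$. Thus $\zeta\mapsto(\gamma R)(t_\zeta)/R(t_\zeta)$ is a character of $\mu_{p^n}$, say $\zeta\mapsto\zeta^{\chi(\gamma)}$. Equivalently,
\[
\gamma R\equiv(1+\lambda t)^{\chi(\gamma)}R\pmod Q .
\]
So $\chi$ is a homomorphism to $\Z/p^n$ whose kernel is the stabilizer of $R$.
\end{proof}

\section{Constructing cyclic lifts}\label{sec:cyc}

Consider the tower $k=l_0\subset l_1\subset\dots\subset l_m=l$, where $l_j=k\,l^{p^{m-j}}$. Put $N_j=\log_p[l:l_j]$. Then $N_0=n$, $N_m=0$, and $N_j\leq n-1$ for $j\geq1$. Since $l_{j-1}=k\,l_j^p$, the space $\Omega_{l_j/k}$ has dimension $N_{j-1}-N_j$.

\begin{defn}
For $\beta\in W(l)$ put $\beta^{(j)}=F^{m-j}\beta\in W(l_j)$. We call $\beta$ \emph{transverse} if, for every $1\leq j\leq m$, the forms $\omega_s(\beta^{(j)})$ with $N_j\leq s<N_{j-1}$ are a basis of $\Omega_{l_j/k}$.
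\end{defn}

\begin{lemma}
Transverse vectors exist.
\end{lemma}
\begin{proof}
Choose $\beta_0,\dots,\beta_{n-1}$ in this order, and put $\beta_s=0$ for $s\geq n$. If $N_j\leq s<N_{j-1}$, then $\omega_s(\beta^{(j)})$ is the sum of $d(\beta_s^{p^{m-j}})$ and a form determined by the earlier choices. The forms $d(b^{p^{m-j}})$ with $b\in l$ include $0$ and span $\Omega_{l_j/k}$. So they do not all lie in one coset of a proper subspace. We can therefore choose $\beta_s$ so that $\omega_s(\beta^{(j)})$ is outside the span of the $\omega_i(\beta^{(j)})$ with $N_j\leq i<s$.
\end{proof}

Fix a coefficient field $k\hookrightarrow\cO_K/p$.

\begin{thm}\label{thm:cycexists}
Suppose $e>\varphi(p^{n+m-1})$. Let $\beta\in W(l)$ be transverse, let $\mathbf a\in W(\cO_K)$ lift $F^m\beta\in W(k)\subseteq W(\cO_K/p)$, and let $\lambda=\pi^{p^{m-1}}$. Then the field $L$ of Proposition \ref{prop:asw} is a ferocious cyclic lift of $l/k$.
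\end{thm}
\begin{proof}
The hypothesis says that $v(\lambda)<e/\varphi(p^n)$, so \S\ref{sec:asw} applies. Write $\equiv_\rho$ for componentwise congruence modulo the ideal $\{v\geq\rho\}$ of $\cO_C$.

For $j\geq1$ let $x^{(j)}$ be obtained by taking $p^{j-1}$-th roots of the components of $x$. For $1\leq j\leq m$ put $\epsilon_j=\pi^{(p-1)p^{m-1-j}}$. This is a $p^j$-th root of $\lambda^{p-1}$, and it lies in $K$ if $j<m$. The $p^j$-th power map is a ring isomorphism $\cO_C/\{v\geq e/p^j\}\to\cO_C/p$. Since $l_j^{p^j}\subseteq k$, it gives a $k$-algebra map $\iota_j\colon l_j\to\cO_C/\{v\geq e/p^j\}$. Transporting \eqref{eq:asw} along this isomorphism gives
\begin{equation}\label{eq:root}
x^{(j)}\equiv_{e/p^j}\iota_j(\beta^{(j)})+[\epsilon_j]x^{(j+1)} .
\end{equation}
Put $\rho_j=p^{N_j}v(\epsilon_j)$. Then $0<\rho_j\leq\varphi(p^{n+m-1})/p^j<e/p^j$. Consider the following assertion.
\begin{quote}
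$(\ast_j)$ There is a tuple $G=(G_s)_{s<N_{j-1}}$ in $\cO_K\langle X\rangle$, with $G_s\equiv X_s\pmod\pi$, such that $G(x^{(j)})\equiv_{\rho_j}\xi$ for some $\xi\in\cO_L^{N_{j-1}}$.
\end{quote}
Proposition \ref{prop:asw} gives $(\ast_1)$. We show that $(\ast_j)$ implies that the residue field of $L$ contains $l_j$, and that it implies $(\ast_{j+1})$ if $j<m$. As $[L:K]\leq p^n$, this will prove the theorem.

By \eqref{eq:root}, the residue of $\xi$ is $(\beta^{(j)}_s)_{s<N_{j-1}}$. By transversality, the differentials of these elements span $\Omega_{l_j/k}$. They therefore generate $l_j$, which proves the first implication.

Let $j<m$ and $r=N_{j-1}-N_j$. Choose $\theta\in l_j^{\,r}$ whose differentials are a basis of $\Omega_{l_j/k}$, so that $l_j=k[\theta]$. Choose $f\in W(\cO_K[T_1,\dots,T_r])$ whose reduction modulo $p$ has coefficients in $k$ and takes the value $\beta^{(j)}$ at $\theta$. Let $\Theta\in\cO_C^r$ lift $\iota_j(\theta)$, and put $z_s=\epsilon_j^{p^s}x_s^{(j+1)}$ for $s<N_j$. The remaining components of $[\epsilon_j]x^{(j+1)}$ have valuation at least $\rho_j$. Hence \eqref{eq:root} gives
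\[
x^{(j)}\equiv_{\rho_j}f(\Theta)+(z_0,\dots,z_{N_j-1},0,0,\dots).
\]
Using Witt vector addition, define
\[
\Psi(T,Z)=G\big(f(T)+(Z_0,\dots,Z_{N_j-1},0,0,\dots)\big).
\]
This is a system of $N_{j-1}$ restricted power series over $\cO_K$ in $N_{j-1}$ variables, and $\Psi(\Theta,z)\equiv_{\rho_j}\xi$.

We claim that the Jacobian of $\Psi$ modulo $\pi$ is invertible at $(\theta,0)$. Modulo $\pi$, the map $G$ is truncation. So the pullback of $\omega_s$ at this point is
\[
\omega_s(f(T))+dZ_s\quad(s<N_j),\qquad\quad\omega_s(f(T))\quad(N_j\leq s<N_{j-1}).
\]
Under the isomorphism $\bigoplus_i l_j\,dT_i\simeq\Omega_{l_j/k}$, the form $\omega_s(f(T))$ corresponds to $\omega_s(\beta^{(j)})$. The claim now follows from transversality.

The residue field of $L$ contains $\theta$. By Hensel's lemma, there is a point $(\Theta',z')$ over $\cO_L$ with residue $(\theta,0)$ and $\Psi(\Theta',z')=\xi$. Since the Jacobian is invertible, $\Psi$ is an isometry on the set of $\cO_C$-points with this residue. Therefore $z'\equiv_{\rho_j}z$. For $s<N_j$, the element $z'_s/\epsilon_j^{p^s}$ of $L$ thus differs from $x_s^{(j+1)}$ by an element of valuation at least
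\[
\rho_j-p^sv(\epsilon_j)\geq(1-1/p)\rho_j\geq\rho_j/p\geq\rho_{j+1}.
\]
So $(\ast_{j+1})$ holds with $G_s=X_s$.
\end{proof}

\section{Non-existence of cyclic lifts}\label{sec:nocyc}

In this section we assume that $p\nmid e$ and that $L/K$ is a ferocious cyclic lift of $l/k$. Let $\chi\in H^1(K,\Z/p^n)$ define $L$, and let $\chi_j\in H^1(K,\Z/p^j)$ be its reduction. Put $\kappa=e/\varphi(p^n)=e'/p^n$.

\begin{lemma}\label{lem:swan}
We have $\sw(\chi_j)\leq p^j\kappa$ for $1\leq j\leq n$.
\end{lemma}
\begin{proof}
Let $\psi$ be a nonzero character of $\Gal(L/K)$. It is ramified, so $u=\sw(\psi)\geq1$. Write $\rsw_u(\psi)=(\alpha,\beta)$. The field $L$ has uniformizer $\pi$ and kills $\psi$, so $\beta=0$ by (S2). Then $\alpha\neq0$ and $u\alpha=0$, whence $p\mid u$.

If $\sw(\chi)>e'$, then $\sw(p\chi)=\sw(\chi)-e>0$ by (S3). Both conductors are divisible by $p$, which contradicts $p\nmid e$. Thus $\sw(\chi)\leq e'=p^n\kappa$.

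If $u\leq e'$, then the $p$-th power of $1+\pi^{\lfloor u/p\rfloor+1}z$ is congruent to $1$ modulo $\pi^{u+1}$ for every integral $z$. By (S1), $\sw(\psi)\leq u$ then implies $\sw(p\psi)\leq u/p$. The lemma follows, since $\chi_j=p^{n-j}\chi$ as characters with values in $\mathbb Q_p/\Z_p$.
\end{proof}

Let $K'$ be the completion of the maximal unramified extension of $K(\pi^{1/\varphi(p^n)})$, and put $\cO=\cO_{K'}$. Then $K'$ contains $\zeta_p$ and an element $\lambda$ with $v(\lambda)=\kappa$.

For nonzero $a\in\cO$, let $\mathbb G^{(a)}=\Spec\cO[t,(1+at)^{-1}]$ be the smooth group scheme with law $t+t'+att'$. If $v(a)\leq e/\varphi(p^j)$, the monic polynomial $((1+at)^{p^j}-1)/a^{p^j}$ has integral roots. It defines an isogeny, and we have an fppf exact sequence
\begin{equation}\label{eq:kummer}
0\to\Gamma_j(a)\to\mathbb G^{(a)}\to\mathbb G^{(a^{p^j})}\to0
\end{equation}
whose generic fibre is the Kummer sequence. For $j\leq n$ let $\cG_j$ be the Cartier dual of $\Gamma_j(\lambda)$. Its generic fibre is $\Z/p^j$.

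\begin{lemma}\label{lem:torsor}
After adjoining a $p$-th root of a uniformizer to $K'$, the class $\chi_{K'}$ extends to a $\cG_n$-torsor over $\cO$.
\end{lemma}
\begin{proof}
We first show that the generic class $\psi$ of a $\cG_j$-torsor has $\sw(\psi)\leq p^j\kappa$. Let $K''/K'$ be as in (S1), and let $z\in\fm_{K''}$. The fibre of \eqref{eq:kummer} over $z$, for $a=\lambda$, is a $\Gamma_j(\lambda)$-torsor. Its special fibre is trivial, and its generic fibre is the Kummer class of $1+\lambda^{p^j}z$. The cup product of the two torsors lies in $H^2(\cO_{K''},\mathbb G_m)$. This is the Brauer group of the residue field \cite[III.3.9 and III.3.11]{Milne}, so the cup product vanishes. Thus $\{\psi,1+\lambda^{p^j}z\}=0$, as required.

The quotient $\Gamma_j(\lambda)/\Gamma_{j-1}(\lambda)$ is $\Gamma_1(\lambda^{p^{j-1}})$. By the classification of group schemes of order $p$ \cite{TO}, its Cartier dual is $\Gamma_1(\nu)$, where $\nu=(\zeta_p-1)/\lambda^{p^{j-1}}$. So we have an exact sequence
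\[
0\to\Gamma_1(\nu)\to\cG_j\to\cG_{j-1}\to0,\qquad v(\nu^p)=e'-p^j\kappa.
\]
Smooth commutative groups over the strictly henselian ring $\cO$ have no higher fppf cohomology. Hence $H^2(\cO,\Gamma_1(\nu))=0$ by \eqref{eq:kummer}.

Suppose inductively that $\chi_{j-1}$ extends to a $\cG_{j-1}$-torsor. We can lift it to a $\cG_j$-torsor, with generic class $\psi$ say. Then $\chi_j-\psi$ lies in $H^1(K',\Z/p)$. By Lemma \ref{lem:swan} and the first paragraph, its conductor is at most $p^j\kappa$.

If $j<n$, then (S4) shows that $\chi_j-\psi$ is the Kummer class of a unit in $1+\nu^p\cO$. If $j=n$, then $\nu$ is a unit, and the same holds after adjoining a $p$-th root of a uniformizer. By \eqref{eq:kummer}, the class $\chi_j-\psi$ extends to a $\Gamma_1(\nu)$-torsor. Twisting by it gives a $\cG_j$-torsor extending $\chi_j$.
\end{proof}

\begin{thm}\label{thm:cycbound}
We have $e\geq\varphi(p^{n+m-1})$.
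\end{thm}
\begin{proof}
Suppose not, so that $\kappa<p^{m-1}$. Enlarge $K'$ as in Lemma \ref{lem:torsor}; its residue field is still $k^{\mathrm{sep}}$. Since $l\otimes_kk^{\mathrm{sep}}$ is a field, $\cO_L\otimes_{\cO_K}\cO$ is the valuation ring of $L'=LK'$. Thus $L'/K'$ is cyclic of degree $p^n$, and its residue extension has exponent $m$. Let $\sigma$ be the generator with $\chi(\sigma)=1$. Then $(\sigma-1)\cO_{L'}\subseteq\pi\cO_{L'}$.

The coordinate ring of $\Gamma_n(\lambda)$ is the Hopf order $H=\cO[t]$ in $K'[\langle\sigma\rangle]$, where $t=(\sigma-1)/\lambda$. It has the basis $1,t,\dots,t^{p^n-1}$. The coordinate ring $B$ of the torsor in Lemma \ref{lem:torsor} is an $H$-stable subring of $\cO_{L'}$. Consider
\[
\Lambda=\lambda^{1-p^n}(1+\sigma+\dots+\sigma^{p^n-1})\in H .
\]
It is monic of degree $p^n-1$ in $t$, so it is part of a basis of $H$. After a faithfully flat base change, $B$ becomes the dual of $H$. Therefore the ideal $\Lambda B\subseteq\cO$ is the unit ideal. Choose $b\in B$ with $\Lambda b=1$.

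Write the coproduct of $\Lambda$ as $\sum_{i<p^n}h_i\otimes t^i$ with $h_i\in H$. The counit axiom gives $h_0=\Lambda$. So for every $y\in L'$,
\begin{equation}\label{eq:average}
y+\sum_{0<i<p^n}(h_ib)(t^iy)=\Lambda(by)\in K'.
\end{equation}

Since $\kappa/p^{m-1}=e/((p-1)p^{n+m-2})<1$, we can choose a real number $c$ with
\[
\frac{\kappa}{p^{m-1}}<c\leq\min\Big\{1,\ \frac{e}{(p-1)(p^n-1)p^{m-2}}\Big\}.
\]
Let $x\in\cO_{L'}$ and $y=x^{p^{m-1}}$. We have $v((\sigma-1)^ix)\geq i\geq ic$ for all $i$. Applying Lemma \ref{lem:power} $m-1$ times, we get
\[
v((\sigma-1)^iy)\geq ip^{m-1}c>i\kappa\qquad(0<i<p^n).
\]
Thus $t^iy\in\fm_{L'}$ for these $i$. As $h_ib\in B$, equation \eqref{eq:average} shows that the residue of $y$ lies in $k^{\mathrm{sep}}$. Since $x$ was arbitrary, the residue extension has exponent less than $m$, a contradiction.
\end{proof}

\section{Constructing elementary abelian lifts}\label{sec:ab}

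In this section only, we rescale $v$ so that $v(\pi)=p^w$. Thus $v(p)=p^we$. For a valued field $E$, let $\gr E$ be the graded ring associated with the valuation. Then $\gr K=k[\Pi^{\pm1}]$, where $\Pi$ is the leading form of $\pi$. We seek $L$ with
\[
\gr L=A:=l[S^{\pm1}],\qquad S^{p^w}=\Pi^{-1},\qquad\deg S=-1 .
\]

Put $M=\max\{m,w\}$ and $q_j=p^{M-j}$. For $0\leq j\leq M$, let $A_j$ be the subring generated by $\gr K$ and $A^{q_j}$, and let $k_j$ be its part of degree zero. Then $A_0=\gr K$, $A_M=A$ and $A_{j-1}=A_0[A_j^p]$. Every nonzero homogeneous element of $A_j$ is invertible, so graded $A_j$-modules are free. Let $p^{n_j}$ be the rank of $A_j$ over $A_0$, and put $I_j=\{n_{j-1}+1,\dots,n_j\}$. Note that $n_M=n+w$.

\begin{lemma}\label{lem:linear}
There are $p$-bases $(t_u)_{u\in I_j}$ of $A_j$ over $A_{j-1}$, homogeneous of degree $-q_j$, and elements $c_{us}\in k_{j-1}$ for $u\in I_j$ and $s\leq n_j$, with the following properties.
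\begin{enumerate}[(i)]
\item The matrix $(c_{us})_{u,s\in I_j}$ is the identity.
\item The derivations $D^j_s=\sum_{u\in I_j}c_{us}\,\partial/\partial t_u$ of $A_j$ over $A_{j-1}$ satisfy
\[
D^{j-1}_s(t_u^p)=c_{us}^p-c_{us}\qquad(u\in I_j,\ s\leq n_{j-1}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_r$ be the part of degree $-q_r$ of $\Omega_{A_r/A_0}=\Omega_{A_r/A_{r-1}}$. For $\beta\in lS$ put $d_r(\beta)=d(\beta^{q_r})\in U_r$. The elements $\beta^{q_r}$ generate $A_r$ over $A_0$. Hence $U_r$ is a $k_r$-vector space of dimension $|I_r|$, spanned by $d_r(lS)$. Put
\[
\delta_j=(d_1,\dots,d_j)\colon\ lS\longrightarrow V_j=\bigoplus_{r\leq j}U_r\otimes_{k_r}k_j .
\]

The image of $\delta_j$ spans $V_j$. Indeed, suppose a linear form $(\ell_r)_r$ kills it. Replacing $\beta$ by $a\beta$ gives $\sum_ra^{q_r}\ell_r(d_r\beta)=0$ for all $a\in k$. The imperfect field $k$ is infinite, so every $\ell_r(d_r\beta)$ vanishes, and every $\ell_r$ is zero. We can therefore choose $\beta_1,\beta_2,\ldots\in lS$ successively so that $(\delta_j\beta_s)_{s\leq n_j}$ is a basis of $V_j$ for each $j$.

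For $u\in I_j$, there are unique $c_{us}\in k_{j-1}$ satisfying (i) and
\begin{equation}\label{eq:rel1}
\sum_{s\leq n_j}c_{us}\,\delta_{j-1}\beta_s=0 .
\end{equation}
Put $t_u=\sum_{s\leq n_j}c_{us}\beta_s^{q_j}$. Since $dc_{us}=0$ in $\Omega_{A_j/A_{j-1}}$, we have
\begin{equation}\label{eq:rel2}
\sum_{s\leq n_j}c_{us}\,\delta_j\beta_s=(0,\dots,0,dt_u).
\end{equation}
The left sides are linearly independent by (i). So the $dt_u$ are a basis of $U_j$, and the $t_u$ are a $p$-basis. By linearity, every $f\in A_j$ of degree $-q_j$ satisfies
\begin{equation}\label{eq:rel3}
\sum_{s\leq n_j}D_s^j(f)\,\delta_j\beta_s=(0,\dots,0,df).
\end{equation}

For $r\geq2$, the Frobenius map $A_r\to A_{r-1}$ induces a semilinear map $U_r\to U_{r-1}$, given by $a\,df\mapsto a^p\,d(f^p)$. It sends $d_r\beta$ to $d_{r-1}\beta$. Apply these maps to the components $2,\dots,j$ of \eqref{eq:rel2}, and subtract \eqref{eq:rel1}. The terms with $s\in I_j$ cancel by (i), and we obtain
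\[
\sum_{s\leq n_{j-1}}(c_{us}^p-c_{us})\,\delta_{j-1}\beta_s=(0,\dots,0,d(t_u^p)).
\]
Comparison with \eqref{eq:rel3} for $j-1$ proves (ii).
\end{proof}

Say that an automorphism $\sigma$ of a valued field $E$ has \emph{depth at least $q>0$} if $v(\sigma x-x)\geq v(x)+q$ for all $x\in E$. Such automorphisms form a group. For each of them, $\sigma-1$ induces a derivation of $\gr E$ of degree $q$, which we call the \emph{$q$-symbol} of $\sigma$. The $q$-symbol of a product is the sum of the $q$-symbols.

\begin{thm}\label{thm:abexists}
Suppose that $p^we>\varphi(p^m)$, or that $p^we=\varphi(p^m)$ and $k$ is separably closed. Then there is a Galois extension $L/K$ with group $(\Z/p)^{n+w}$ and $\gr L=A$.
\end{thm}
\begin{proof}
First assume $p^we>\varphi(p^m)$. Then $v(p)>(p-1)q_1$; when $w>m$ this holds because $v(p)\geq p^w$. Starting with $L_0=K$, we construct elementary abelian extensions $L_j/K$ of degree $p^{n_j}$ with $\gr L_j=A_j$. We also arrange that $\Gal(L_j/K)$ has generators $\sigma_s$, for $s\leq n_j$, of depth at least $q_j$ and with $q_j$-symbols $D_s^j$.

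Given $L_{j-1}$, choose $b_u\in L_{j-1}$ with leading form $t_u^p$ for each $u\in I_j$. Put
\[
L_j=L_{j-1}(x_u:u\in I_j),\qquad x_u^p-x_u=b_u .
\]
Then $v(x_u)=-q_j$, and the leading form of $x_u$ is the unique $p$-th root $t_u$ of $t_u^p$. Consider the monomials in the $x_u$ with all exponents less than $p$. They span $L_j$ over $L_{j-1}$, and their leading forms are a basis of $A_j$ over $A_{j-1}$. They are therefore a basis of $L_j$ over $L_{j-1}$, and the valuation of a linear combination is the least valuation of its terms. In particular $\gr L_j=A_j$.

For $s\in I_j$, let $\sigma_s$ be the identity on $L_{j-1}$. Since $q_{j-1}=pq_j$, Lemma \ref{lem:linear} shows that for every $s\leq n_j$ the element $\sigma_sb_u-b_u$ is integral, with residue $c_{us}^p-c_{us}$. By Lemma \ref{lem:as}, $\sigma_s$ extends to an automorphism of $L_j$ for which $\sigma_sx_u-x_u$ is integral with residue $c_{us}$. The monomial basis shows that this extension has depth at least $q_j$. Its $q_j$-symbol kills $A_{j-1}$ and sends $t_u$ to $c_{us}$, so it equals $D^j_s$.

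For $s\in I_j$ these symbols are the $\partial/\partial t_s$, which are linearly independent. Counting degrees, we see that $L_j/L_{j-1}$ is Galois and that the $q_j$-symbol is injective on its Galois group. The generators of $\Gal(L_{j-1}/K)$ extend to $L_j$, so $L_j/K$ is Galois, with group generated by the $\sigma_s$. Restriction and the $q_j$-symbol embed this group in the product of $\Gal(L_{j-1}/K)$ and an $\mathbb F_p$-vector space. It is therefore elementary abelian. This completes the induction, and we take $L=L_M$.

Now assume $p^we=\varphi(p^m)$ with $k$ separably closed. Then $w<m$, so $A_1=k_1[\Pi^{\pm1}]$. Also $p-1$ divides $e$, so $\zeta_p\in K$. Let $L_1=K(a_u^{1/p}:u\in I_1)$, where the $a_u\in\cO_K$ lift the $p$-th powers of a $p$-basis of $k_1/k$. Then $L_1/K$ is elementary abelian, $\gr L_1=A_1$, and every element of $\Gal(L_1/K)$ has depth at least $v(\zeta_p-1)=q_1$.

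For $j\geq2$ we have $v(p)>(p-1)q_j$, and we proceed as before, without prescribing the symbols of the old generators. The elements $\sigma_sb_u-b_u$ are still integral. Their residues have the form $c^p-c$ because $k_{j-1}$ is separably closed, and this is all that the argument requires.
\end{proof}

\section{Non-existence of Galois lifts}\label{sec:nogal}

\begin{thm}\label{thm:galbound}
Let $L/K$ be a Galois lift of a purely inseparable extension of exponent $m\geq1$. Then the absolute ramification index of $L$ is at least $\varphi(p^m)$.
\end{thm}
\begin{proof}
Suppose not. Then a uniformizer $\pi_L$ of $L$ satisfies $p^{m-1}v(\pi_L)>e/(p-1)$. Choose $x\in\cO_L$ such that the residue of $y=x^{p^{m-1}}$ is not in $k$. For integral $b,b'$ we have
\[
v(b^p-b'^p)\geq\min\{p\,v(b-b'),\ e+v(b-b')\}.
\]
Every $\sigma\in\Gal(L/K)$ satisfies $v(\sigma x-x)\geq v(\pi_L)$. By induction we obtain
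\[
v(\sigma y-y)\geq\Delta:=\min\{p^{m-1}v(\pi_L),\,e'\}>e/(p-1).
\]

Let $a\in\cO_K$ have the same residue as $y^p$. This residue is not in $k^p$. Choose a root $\varpi$ of $\pi$ of such high order that
\[
v(\varpi)<\min\{v(y^p-a),\ e,\ \Delta-e/(p-1)\}.
\]
Choose lifts to $K(\varpi)$ of a $p$-basis of $k$, one of them being $a-\varpi$. Adjoin compatible systems of $p$-power roots of these lifts, and complete. The resulting field $K'$ has uniformizer $\varpi$ and perfect residue field.

Put $y'=y-(a-\varpi)^{1/p}$. Then $y'^p\equiv y^p-a+\varpi\pmod p$, so $v(y')=v(\varpi)/p$, which is not in $v(K'^\times)$. On the other hand, every conjugate of $y'$ over $K'$ differs from $y'$ by an element of valuation at least $\Delta>v(y')+e/(p-1)$. This contradicts Lemma \ref{lem:ax} for $K'$.
\end{proof}

\appendix
\section{Auxiliary Lemmas}

\begin{lemma}\label{lem:solve}
For $\lambda\in\fm_K$ and $\mathbf a\in W(\cO_K)$, equation \eqref{eq:asw} has a solution in $W(\cO_C)$ for some complete algebraically closed rank one valued extension $C/K$.
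\end{lemma}
\begin{proof}
Equating the $s$-th components gives an equation $f_s=0$, where $f_s\in\cO_K[X_0,\dots,X_{s+1}]$ and $f_s\equiv X_s^p-a_s\pmod\pi$. Given $N$, put $X_s=0$ for $s\geq N$. The reductions of $f_0,\dots,f_{N-1}$ form a regular sequence. So $\cO_K\langle X_0,\dots,X_{N-1}\rangle/(f_0,\dots,f_{N-1})$ is finite flat of rank $p^N$, and it has a point $x^{[N]}$ over $\cO_{\overline K}$.

The limit of $|f(x^{[N]})|$ along a nonprincipal ultrafilter is a multiplicative seminorm on $K[X_0,X_1,\dots]$. It extends the absolute value of $K$, is at most $1$ on each $X_s$, and kills every $f_s$. Divide by its kernel, and take for $C$ the completed algebraic closure of the fraction field.
\end{proof}

\begin{lemma}\label{lem:power}
Let $\sigma$ be an automorphism of a valued extension of $K$, and let $0\leq c\leq e/((p-1)(p^n-1))$. If $v((\sigma-1)^ix)\geq ic$ for $0\leq i<p^n$, then $v((\sigma-1)^i(x^p))\geq ipc$ for $0\leq i<p^n$.
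\end{lemma}
\begin{proof}
On $\Z[Y_0,Y_1,\dots]$ consider the ring endomorphism $\sigma Y_a=Y_a+Y_{a+1}$, and give $Y_a$ weight $a$. Then $\sigma-1$ sends a monomial to a sum of monomials of larger weight. Modulo $p$, it commutes with $p$-th powers. Hence
\[
(\sigma-1)^i(Y_0^p)=Y_i^p+pP_i(Y_0,\dots,Y_i),
\]
where all monomials of $P_i$ have weight at least $i$. Substituting $Y_a=(\sigma-1)^ax$ gives the lower bound $\min\{ipc,\,e+ic\}$, which equals $ipc$ for $i<p^n$.
\end{proof}

\begin{lemma}[cf.\ \cite{MW}]\label{lem:as}
Let $E/K$ be finite, and let $x\in E$ satisfy $x^p-x=b$ and $(p-1)v(x)>-v(p)$. Suppose $b'-b\in\cO_E$ has residue $c^p-c$, with $c$ in the residue field of $E$. Then $X^p-X=b'$ has a root $x+y$, where $y\in\cO_E$ has residue $c$.
\end{lemma}
\begin{proof}
The equation for $y$ is
\[
y^p-y-(b'-b)+\sum_{0<i<p}\binom pi x^iy^{p-i}=0.
\]
The coefficients in the sum lie in $\fm_E$, so Hensel's lemma applies.
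\end{proof}

The last lemma is a special case of the sharp Ax--Sen--Tate inequality of Le Borgne \cite{LB}. We include a proof, using the same tower of fields.

\begin{lemma}\label{lem:ax}
Suppose $k$ is perfect. If $y\in\overline K^\times$ and $v(y)\notin v(K^\times)$, then $v(\sigma y-y)\leq v(y)+v(p)/(p-1)$ for some $\sigma\in\Gal(\overline K/K)$.
\end{lemma}
\begin{proof}
Suppose not. Let $K_\infty=K(\pi^{1/p^\infty})$, and let $E/K_\infty$ be a finite Galois extension containing $y$. The field $K_\infty$ has dense value group, and Frobenius is surjective on $\cO_{K_\infty}/p$. So $K_\infty$ is deeply ramified, and $\Tr(\cO_E)$ contains its maximal ideal \cite[\S6.6]{GR}. Take $z=\Tr(by)/\Tr(b)$, where $b\in\cO_E$ and $v(\Tr b)$ is sufficiently small. Then $v(z-y)>v(y)+e/(p-1)$. Thus $z$ is again a counterexample, and it lies in $K(\pi^{1/p^N})$ for some $N$.

Write $z=z_0+\dots+z_N$, where $z_0\in K$ and, for $j\geq1$, $z_j$ is a $K$-linear combination of the $\pi^{a/p^j}$ with $0<a<p^j$ and $p\nmid a$. All nonzero terms in this expansion have distinct valuations. Since $v(z)\notin\Z$, we have $v(z)=v(z_j)$ for some $j\geq1$.

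Choose $\sigma$ that multiplies $\pi^{1/p^N}$ by a primitive $p^N$-th root of unity. For $j\geq1$ with $z_j\neq0$,
\[
v(\sigma z_j-z_j)=v(z_j)+e/\varphi(p^j).
\]
This rational number has $p$-adic order exactly $-j$. So these valuations are pairwise distinct, and $v(\sigma z-z)$ is their minimum. It is at most $v(z)+e/(p-1)$, a contradiction.
\end{proof}

\end{document}
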